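\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}

\begin{document}

\title{Elementary fidelities for mixed states of qudits and the uniqueness of Uhlmann's fidelity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct two quantum fidelities that satisfy Jozsa's four axioms with no normalization factor, vanish exactly on orthogonal states, and need no diagonalization. One is multiplicative under tensor products. The other is jointly concave and monotone under quantum operations. We then prove that these properties cannot be combined: Uhlmann's fidelity is the only multiplicative fidelity obeying the axioms that is concave or monotone, even if a normalization factor is allowed. We also show that a multiplicative fidelity obeying the axioms in dimension $d$ cannot be computed from moments of order at most $d/3$, and that it cannot be H\"older continuous in all dimensions with an exponent above $1/2$.
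\end{abstract}

\maketitle

Comparing two quantum states is a basic task in quantum information~\cite{Nielsen} and in the study of phase transitions~\cite{Gu}. For mixed states $\rho$ and $\sigma$ the standard tool is Uhlmann's fidelity~\cite{Uhlmann,Jozsa}, which we take in the squared form
\begin{equation}
\mathcal F(\rho,\sigma)=\Big(\Tr\sqrt{\rho^{1/2}\sigma\rho^{1/2}}\Big)^2 .
\end{equation}
It satisfies Jozsa's four axioms~\cite{Jozsa}, to the first of which we add the orthogonality requirement of Refs.~\cite{WYY,Liang}:

(1) $0\le F\le1$, with $F=1$ if and only if $\rho=\sigma$, and $F=0$ if and only if $\rho\sigma=0$.

(2) $F(\rho,\sigma)=F(\sigma,\rho)$.

(3) $F(U\rho U^\dagger,U\sigma U^\dagger)=F(\rho,\sigma)$ for unitary $U$.

(4) $F(\rho,\proj\psi)=\langle\psi|\rho|\psi\rangle$.

A function with these properties, defined in all finite dimensions, will be called a \emph{Jozsa fidelity}. In addition, $\mathcal F$ is \emph{multiplicative} under tensor products, \emph{concave} in each argument, and \emph{monotone}, meaning that it does not decrease when one channel acts on both states. Its evaluation, however, requires the eigenvalues of $\rho\sigma$~\cite{Baldwin}.

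Several simpler formulas have been proposed. The super-fidelity~\cite{Miszczak,Mendonca}
\begin{equation}
F_N=\Tr\rho\sigma+\sqrt{(1-\Tr\rho^2)(1-\Tr\sigma^2)}
\end{equation}
is concave, but need not vanish on orthogonal states. Wang, Yu and Yi~\cite{WYY} applied the operator fidelity
\begin{equation}
F_W(X,Y)=\frac{|\Tr X^\dagger Y|}{\sqrt{\Tr X^\dagger X\,\Tr Y^\dagger Y}}
\end{equation}
to density operators. It satisfies (1)--(3) and is multiplicative. It obeys (4) only up to the factor $1/\sqrt{\Tr\rho^2}$, and it is neither concave nor monotone. Liang et al.~\cite{Liang} restored (4) with
\begin{equation}
F_L=\frac{\Tr\rho\sigma}{\max\{\Tr\rho^2,\Tr\sigma^2\}},
\end{equation}
which is not concave either. The Chernoff quantity $F_Q=\min_{0\le s\le1}\Tr\rho^s\sigma^{1-s}$~\cite{Audenaert} is a concave and monotone Jozsa fidelity, but it is harder to evaluate than $\mathcal F$.

One example exposes a defect in each of them. Take the qubit states
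\begin{equation}\label{example}
\rho=I/2,\qquad \sigma=\proj0 .
\end{equation}
Axiom (4) requires the value $1/2$, whereas $F_W=1/\sqrt2$. For the pair $(\rho\otimes\sigma,\sigma\otimes\rho)$ multiplicativity then requires $1/4$, whereas $F_N=3/4$ and $F_L=F_Q=1/2$.

In this paper we determine which of these properties can be had together. Call a fidelity \emph{elementary} if in each dimension it can be computed from the matrix entries and finitely many constants by a bounded number of arithmetic operations, comparisons, and roots of numbers. Thus $F_N$, $F_W$ and $F_L$ are elementary. Our main result is the following.

\emph{A Jozsa fidelity can have any two of the properties (a) elementary, (b) multiplicative, (c) concave and monotone. The only one with (b) and either half of (c) is $\mathcal F$, and none has all three.}

To our knowledge, no Jozsa fidelity with (a) and (b), or with (a) and (c), was known. The uniqueness statement is a corrected form of Jozsa's conjecture that his axioms single out $\mathcal F$, which fails because of $F_Q$~\cite{Mendonca,Liang}. Earlier characterizations of $\mathcal F$ are extremal. In particular,
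\begin{equation}\label{minimal}
F\ge\mathcal F
\end{equation}
for every monotone $F$ that equals $|\langle\phi|\psi\rangle|^2$ on pairs of pure states~\cite{Uhlmann11}. Prescribing the values on commuting states leaves many multiplicative and monotone extensions~\cite{Matsumoto,Renyi}. Monotonicity has also recently been shown to select $\mathcal F$ within two one-parameter families~\cite{Le,Maleki}. We assume no functional form, no continuity, and no formula for commuting states.

We start with the multiplicative fidelity. Let $P$ and $Q$ project onto the supports of $\rho$ and $\sigma$, and compress each state to the support of the other:
\begin{equation}
A=Q\rho Q,\quad B=P\sigma P,\quad a=\Tr A,\quad b=\Tr B .
\end{equation}
Put $F_\otimes=0$ if $\rho\sigma=0$, and otherwise
\begin{equation}\label{Fmult}
F_\otimes(\rho,\sigma)=\frac{(ab)^{3/2}\,\Tr AB}
{\sqrt{\Tr PA\,\Tr PA^2\,\Tr QB\,\Tr QB^2}} .
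\end{equation}
If $C$ consists of a maximal independent set of columns of $\rho$, then $P=C(C^\dagger C)^{-1}C^\dagger$. Hence $F_\otimes$ is obtained exactly in $O(d^3)$ arithmetic operations and comparisons and one square root, where $d$ is the dimension. It equals $F_W$ whenever the supports coincide.

\emph{The function $F_\otimes$ is a multiplicative Jozsa fidelity.}

Axioms (2) and (3) are visible in Eq.~(\ref{Fmult}). The support of a tensor product is the tensor product of the supports, so every trace in Eq.~(\ref{Fmult}) factorizes. A product pair is orthogonal exactly when one of its factors is. This gives multiplicativity.

For (1), let $\rho\sigma\ne0$, and choose $\lambda>0$ with $\rho\ge\lambda P$ and $\sigma\ge\lambda Q$. Then $a,b>0$ and $\Tr AB\ge\lambda^2\Tr(PQP)^3>0$. The variance of $PQP$ in the state $\rho$ is nonnegative, so
\begin{equation*}
\Tr PA=\Tr\rho(PQP)^2\ge(\Tr\rho PQP)^2=a^2 ,
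\end{equation*}
and likewise $\Tr QB\ge b^2$. In particular $PA$ and $BQ$ are nonzero, and $F_\otimes$ is well defined and positive. Since $\Tr(PA)^\dagger BQ=\Tr AB$,
\begin{equation}\label{factor}
F_\otimes=\frac{(ab)^{3/2}}{\sqrt{\Tr PA\,\Tr QB}}\,F_W(PA,BQ)\le\sqrt{ab}\le1 .
\end{equation}
The value $1$ forces $a=b=1$, hence $P=Q$. In that case $F_\otimes=F_W(\rho,\sigma)$, which is $1$ exactly when $\rho=\sigma$.

For (4), let $\sigma=Q=\proj\psi$. Then $a=\langle\psi|\rho|\psi\rangle$ and $b=\langle\psi|P|\psi\rangle$, and we may assume $a>0$. We have $PA=aPQ$ and $BQ=bPQ$, so the operator fidelity in Eq.~(\ref{factor}) is $1$. Also $\Tr PA=ab$ and $\Tr QB=b^2$, and therefore $F_\otimes=a$.

Next we turn to concavity and monotonicity. Let
\begin{equation}\label{H}
H(\rho,\sigma)=2\min_{X=X^\dagger}\big[\Tr\rho X^2+\Tr\sigma(I-X)^2\big].
\end{equation}
The bracket is a nonnegative quadratic function of $X$. Its minimum is thus attained, precisely at the Hermitian solutions of the linear system
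\begin{equation}\label{lyap}
(\rho+\sigma)X+X(\rho+\sigma)=2\sigma ,
\end{equation}
and $H=2(1-\Tr\sigma X)$ for any such solution. Our second fidelity is
\begin{equation}
F_\cap(\rho,\sigma)=\min\{a,\,b,\,H\}.
\end{equation}
It requires only Gaussian elimination, and no root at all. Its ingredients are known: $-\log a$ and $-\log b$ are min-relative entropies~\cite{Datta}, and $1-H$ is the Bures $\chi^2$ divergence~\cite{BC,Temme} of $\sigma$ from $(\rho+\sigma)/2$.

\emph{The function $F_\cap$ is a jointly concave and monotone Jozsa fidelity.}

Axiom (3) is clear, and (2) follows from $X\mapsto I-X$. The choice $X=I/2$ gives $H\le1$. By Eq.~(\ref{lyap}), equality holds exactly when $\rho=\sigma$, and then $a=b=1$. If $H=0$, then $\rho X=0=(I-X)\sigma$, so $\rho\sigma=0$. Each of $a$ and $b$ vanishes exactly when $\rho\sigma=0$. This proves (1). For $\sigma=\proj\psi$ we have $b\ge a=\langle\psi|\rho|\psi\rangle$, because $P\ge\rho$. Moreover, for a minimizing $X$,
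\begin{align*}
\sqrt a&\le\|\rho^{1/2}X\psi\|+\|\rho^{1/2}(I-X)\psi\|\\
&\le\sqrt{\Tr\rho X^2}+\sqrt{\Tr\sigma(I-X)^2}\le\sqrt H .
\end{align*}
This proves (4).

The function $H$ is jointly concave as a minimum of linear functions. So are $a=\Tr\rho Q$ and $b=\Tr\sigma P$, since mixing can only enlarge a support. For a channel $\Lambda$, the unital adjoint map satisfies $\Lambda^\dagger(X)^2\le\Lambda^\dagger(X^2)$. Applying this to $X$ and $I-X$ in Eq.~(\ref{H}) shows that $H$ is monotone. Finally,
\begin{equation*}
a=\min\{\Tr\rho E:\ 0\le E\le I,\ \Tr\sigma E=1\},
\end{equation*}
and $\Lambda^\dagger$ maps an admissible $E$ for the output pair to one for the input pair. So $a$ and $b$ are monotone. Both properties pass to the minimum $F_\cap$.

We now show that the merits of $F_\otimes$ and $F_\cap$ cannot be combined. The following weak condition suffices: for every projector $\Pi$ with $\Pi\sigma=\sigma$,
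\begin{equation}\label{D}
F(\Pi\rho\Pi+\Pi^\perp\rho\Pi^\perp,\sigma)\ge F(\rho,\sigma),
\end{equation}
where $\Pi^\perp=I-\Pi$. This is a special case of monotonicity. It also follows from concavity, or merely from convexity of the sets $\{\rho:F(\rho,\sigma)\ge r\}$. Indeed, the first argument on the left is the average of $\rho$ and $U\rho U^\dagger$ for the unitary $U=\Pi-\Pi^\perp$, which fixes $\sigma$.

\emph{A multiplicative Jozsa fidelity that satisfies Eq.~(\ref{D}) equals $\mathcal F$.}

To prove this, extend $F$ to all positive semidefinite operators by $F(s\rho,t\sigma)=stF(\rho,\sigma)$ for $s,t\ge0$. The extension is multiplicative, and $F(S,S)=(\Tr S)^2$.

The first step does not use Eq.~(\ref{D}). We claim that for all positive semidefinite $R,R',S,S'$,
\begin{equation}\label{pad}
F(R\oplus R'\oplus0,\ S\oplus0\oplus S')=F(R,S).
\end{equation}
By symmetry it is enough to show $F(\tilde R,S\oplus0)=F(R,S)$ for $\tilde R=R\oplus R'$. Both sides vanish if $R=0$. Otherwise let $\mathcal H$ be the space on which $R$ acts, and let $e\in\mathcal H$ be a unit eigenvector of $R$ with eigenvalue $r>0$. Consider the pairs
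\begin{equation*}
\big(R\otimes\tilde R,\ S\otimes\proj e\big),\quad
\big(\tilde R\otimes R,\ (S\oplus0)\otimes\proj e\big).
\end{equation*}
Each restricts to $(rR,S)$ on the invariant subspace $\mathcal H\otimes e$, and its second member vanishes on the orthogonal complement. The first members have the same spectrum, counted with multiplicity, and hence so do their restrictions to the complements. The two pairs are therefore unitarily equivalent. By multiplicativity and (4), their fidelities are $rF(R,S)$ and $rF(\tilde R,S\oplus0)$. This proves Eq.~(\ref{pad}).

The second step is to show that for every invertible $X$, with $Y=(X^\dagger)^{-1}$,
\begin{equation}\label{GL}
F(X\rho X^\dagger,Y\sigma Y^\dagger)=F(\rho,\sigma).
\end{equation}
For $\mathcal F$ this invariance is known~\cite{Uhlmann00}. We derive it from the axioms by a construction modeled on unambiguous state discrimination~\cite{JS}. For small $c>0$ define isometries from $\mathcal H$ to $\mathcal H\otimes\mathbb C^3$ by
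\begin{equation*}
V=\begin{pmatrix}\sqrt c\,X\\ \sqrt{I-cX^\dagger X}\\ 0\end{pmatrix},\quad
W=\begin{pmatrix}\sqrt c\,Y\\ 0\\ \sqrt{I-cY^\dagger Y}\end{pmatrix}.
\end{equation*}
They satisfy $V^\dagger W=cI$. Choose unit vectors $\alpha,\beta\in\mathbb C^3$ with $\langle\alpha|\beta\rangle=c$. The assignment $\xi\otimes\alpha\mapsto V\xi$, $\xi\otimes\beta\mapsto W\xi$ preserves inner products, so it extends to a unitary. Consequently
\begin{align*}
F(V\rho V^\dagger,W\sigma W^\dagger)&=F(\rho\otimes\proj\alpha,\sigma\otimes\proj\beta)\\
&=c^2F(\rho,\sigma).
\end{align*}
Apply Eq.~(\ref{D}) with $\Pi$ projecting on blocks one and three. Then apply it with the arguments exchanged and $\Pi$ projecting on blocks one and two. The pair becomes
\begin{equation*}
\big(cX\rho X^\dagger\oplus R'\oplus0,\ cY\sigma Y^\dagger\oplus0\oplus S'\big)
\end{equation*}
for some $R',S'\ge0$. By Eq.~(\ref{pad}) its fidelity is $c^2F(X\rho X^\dagger,Y\sigma Y^\dagger)$. Thus the left side of Eq.~(\ref{GL}) is at least the right side. By homogeneity this also holds for unnormalized pairs, and the same inequality for $X^{-1}$ gives equality.

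The last step is the balancing procedure of control theory~\cite{ZDG}. Using Eq.~(\ref{GL}), first turn $\rho$ into a projector $I\oplus0$, and let $S_{ij}$ be the blocks of the transformed $\sigma$. Positivity gives $S_{12}=S_{11}Z$ for some $Z$. The transformation with $X=\left(\begin{smallmatrix}I&Z\\0&I\end{smallmatrix}\right)$ fixes $I\oplus0$ and removes $S_{12}$. The two operators now commute, so we diagonalize them together. A diagonal $X$ then equalizes their entries wherever both are positive. We arrive at a pair $(\Sigma\oplus R'\oplus0,\Sigma\oplus0\oplus S')$, and Eq.~(\ref{pad}) gives $F(\rho,\sigma)=(\Tr\Sigma)^2$. Each step changes the product $\rho\sigma$ only by a similarity. Hence $\Sigma^2$ has the nonzero eigenvalues of $\rho\sigma$, which are those of $\rho^{1/2}\sigma\rho^{1/2}$. This proves $F=\mathcal F$.

A normalization factor, as allowed in Ref.~\cite{WYY}, does not offer a way out.

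\emph{Let $F$ be multiplicative and satisfy (1)--(3), and let $F(\rho,\proj\psi)=\langle\psi|\rho|\psi\rangle/N(\rho)$ for some function $N>0$. If $F$ is concave or monotone, then $N=1$ and $F=\mathcal F$.}

Axiom (1) implies that $N(\rho)$ is at least the largest eigenvalue of $\rho$, and that $N=1$ on pure states. Write $\pi=\proj\psi$ and $x=\Tr\rho\pi$. For $0<t<1$ let
\begin{equation*}
\rho_t=t\rho\otimes\proj0+(1-t)\pi\otimes\proj1 .
\end{equation*}
Then
\begin{equation*}
tF(\rho,\pi)\le F(\rho_t,\pi\otimes\proj0)\le\frac{tx}{1-t}.
\end{equation*}
The second inequality is $N(\rho_t)\ge1-t$. The first is immediate if $F$ is concave. If $F$ is monotone, start from $(\rho\otimes\proj\phi,\pi\otimes\proj0)$ with $|\langle0|\phi\rangle|^2=t$, measure the qubit, and reset the system to $\pi$ on outcome $1$. Letting $t\to0$ gives $F(\rho,\pi)\le x$. The reverse inequality follows from the spectral decomposition of $\rho$ in the concave case, and from Eq.~(\ref{minimal}) in the monotone case. So (4) holds exactly, and the previous result applies.

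The hypotheses of the uniqueness result are needed. The examples $F_\cap$ and $F_\otimes$ show this for multiplicativity and for Eq.~(\ref{D}). The affinity $\Tr\rho^{1/2}\sigma^{1/2}$ shows that (4) cannot be restricted to two pure states. Nor can continuity replace Eq.~(\ref{D}). With $K=\rho\sigma$, consider
\begin{equation}\label{cont}
\mathcal F(\rho,\sigma)\,F_W(K\rho K,K\sigma K),
\end{equation}
taken to be zero if $K=0$. The inner product in the second factor is $\|\sigma^{1/2}\rho^2\sigma^2\rho^{1/2}\|_2^2$. Its vanishing implies $\Tr(\rho\sigma^2\rho)^2=0$, that is, $K=0$. The second factor is symmetric and multiplicative. It equals $1$ if $\rho=\sigma$ or $K$ has rank one, and it is less than $1$ for invertible $\rho\ne\sigma$. So Eq.~(\ref{cont}) is a continuous multiplicative Jozsa fidelity different from $\mathcal F$.

One apparent conflict deserves mention. The multiplicative quantities $f_t=\Tr\rho(\rho^{-1}\#\sigma)^{2t}$, where $\#$ is the matrix geometric mean, are stated in Ref.~\cite{Le} to be concave in each argument for all $t\in[0,1]$. That would suggest $f_tf_{1-t}$ as a counterexample to uniqueness. The concavity fails, however. For $0<t<1/2$ and $\sigma=\operatorname{diag}(q,1-q)$ with $q$ near $1$,
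\begin{equation*}
f_t(I/2,\sigma)=2^{t-1}[q^t+(1-q)^t]<2^{-t}=f_t(\proj\pm,\sigma).
\end{equation*}

To finish the main result we check that $\mathcal F$ is not elementary. Suppose that it is for $d=5$. Take $y_1,\dots,y_5>0$ algebraically independent over the field generated by the constants used. Let $\mathbb K$ be obtained from that field by adjoining the elementary symmetric functions of the $y_l^2$. The Galois group of $\mathbb K(y_1,\dots,y_5)$ over $\mathbb K$ consists of all permutations and sign changes, and is not solvable. The matrices
\begin{equation*}
M_j=\Big(\sum_l y_l^{2(m+n+j)}\Big)_{m,n=0}^4,\qquad j=0,1,
\end{equation*}
have entries in $\mathbb K$. Let $M_0=CC^T$ be the Cholesky factorization. Then $S=C^{-1}M_1(C^T)^{-1}$ is expressible by radicals over $\mathbb K$. Its eigenvalues are the $y_l^2$, because $C^{-1}$ times the Vandermonde matrix $(y_l^{2m})$ is orthogonal. Now
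\begin{equation*}
\mathcal F(I/5,S/\Tr S)=\frac{(\sum_l y_l)^2}{5\sum_l y_l^2},
\end{equation*}
so $y=\sum_ly_l$ would lie in a solvable Galois extension of $\mathbb K$. So would its conjugates $y-2y_l$, and hence all $y_l$, a contradiction.

Both of our fidelities are more involved than $F_W$, and both can jump when the rank of a state changes. For instance, $F_\otimes=1/2$ for the states in Eq.~(\ref{example}), while its limit along invertible states is $1/\sqrt2$. We next show that complications of this kind are forced.

\emph{A monotone Jozsa fidelity that is elementary without the use of roots is discontinuous.}

For $\rho=\operatorname{diag}(1-\epsilon,\epsilon)$ and $\sigma=I/2$, all comparisons have fixed outcomes once $\epsilon>0$ is small enough. There $F$ is a rational function of $\epsilon$, and continuity would give $F=1/2+O(\epsilon)$. But Eq.~(\ref{minimal}) gives $F\ge1/2+\sqrt{\epsilon(1-\epsilon)}$.

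\emph{In dimension $d\ge3k$, no multiplicative Jozsa fidelity is a function of the traces of products of at most $k$ factors $\rho$ and $\sigma$.}

Choose $k$ distinct positive numbers with sum $1/2$. Their first $k$ power sums are local coordinates, since the Jacobian is a nonzero multiple of a Vandermonde determinant. For $s$ near $1/2$ there are thus positive diagonal $k\times k$ matrices $\tau_s$ with $\Tr\tau_s=s$ and with $\Tr\tau_s^j$ independent of $s$ for $2\le j\le k$. Take
\begin{equation*}
\rho_s=\tau_s\oplus\tau_{1-s}\oplus0,\qquad
\sigma_s=\tau_s\oplus0\oplus\tau_{1-s},
\end{equation*}
padded with zeros if necessary. None of the traces in question depends on $s$, yet $F(\rho_s,\sigma_s)=s^2$ by Eq.~(\ref{pad}). In particular, no function of $\Tr\rho\sigma$, the two purities and $d$ can repair $F_W$ for $d\ge6$. The linear growth in $d$ is optimal, since $\mathcal F$ is determined by $\Tr(\rho\sigma)^j$ with $j\le d$.

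\emph{No multiplicative Jozsa fidelity is H\"older continuous with an exponent $\gamma>1/2$, even on diagonal states in dimension nine.}

The exponent $1/2$ is attained by $\mathcal F$, by the inequality $\|\rho^{1/2}-\rho'^{1/2}\|_2^2\le\|\rho-\rho'\|_1$~\cite{PS}. For the proof, write a pair of diagonal matrices with entries $u_i,v_i$ as a formal sum $\sum_i[u_i,v_i]$. Direct sums become sums and tensor products become products, with $[u,v][u',v']=[uu',vv']$ and $1=[1,1]$. Suppose that $F$ has exponent $\gamma\in(1/2,1]$. Let $f$ have at most eight terms, one of which is $1$. Replacing the smaller of $u,v$ by zero and using Eq.~(\ref{pad}), we find
\begin{equation}\label{dust}
F(f+[u,v])=F(f)+O(\min\{u,v\}^\gamma),
\end{equation}
uniformly as long as all entries stay bounded.

Fix $T\ge3$ with $\Omega=\pi/T<2\gamma-1$. For small $\epsilon>0$ and $t\in[1,T]$ put
\begin{equation*}
L=\log(1/\epsilon),\quad w_x=[\epsilon e^x,\epsilon e^{-x}],\quad g=1+[e^t,e^{-t}].
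\end{equation*}
Implied constants below may depend on $T$, but not on $\epsilon$, $t$ or $x$. By (1) and continuity, $F(g)$ is bounded away from zero. By Eq.~(\ref{dust}), the functions
\begin{equation*}
h(x)=\log F(1+w_x),\qquad \ell(x)=\log\frac{F(g+w_x)}{F(g)}
\end{equation*}
are $O(\epsilon^\gamma e^{-\gamma|x|})$ for $|x|\le L+T$. Since $w_x+w_{x+t}=gw_x$, we have the nine-term identity
\begin{equation*}
(g+w_x)(g+w_{x+t})=g^2(1+w_x)+w_xw_{x+t}.
\end{equation*}
The smaller entry of the last term is at most $\epsilon^2$. Multiplicativity and Eq.~(\ref{dust}) therefore give
\begin{equation}\label{tele}
h(x)=\ell(x)+\ell(x+t)+O(\epsilon^{2\gamma}),\qquad|x|\le L .
\end{equation}
From now on set $h=0$ outside $[-L,L]$. An alternating sum of Eq.~(\ref{tele}) has $O(L)$ terms and telescopes. It leaves two values of $\ell$ at points of modulus at least $L-T$, and these are $O(\epsilon^{2\gamma})$. Hence, for all real $x$,
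\begin{equation}\label{alt}
J_t(x)=\sum_{n\in\mathbb Z}(-1)^nh(x+nt)=O(L\epsilon^{2\gamma}).
\end{equation}

Let $\hat h(\omega)=\int h(x)e^{-i\omega x}dx$. For real $|\omega|\ge\Omega$ there is a $t\in[1,T]$ for which $\omega t$ is an odd multiple of $\pi$. Then
\begin{equation*}
\hat h(\omega)=\int_0^tJ_t(x)e^{-i\omega x}dx=O(L\epsilon^{2\gamma}).
\end{equation*}
On the complex plane cut along these two real rays, the function $\hat h(\omega)\exp(-L\sqrt{\Omega^2-\omega^2})$ is holomorphic. It is bounded, because $|\hat h(\omega)|\le\|h\|_1e^{L|\operatorname{Im}\omega|}$ and $\operatorname{Re}\sqrt{\Omega^2-\omega^2}\ge|\operatorname{Im}\omega|$. Its modulus on the cuts is $|\hat h|$. By the Phragm\'en--Lindel\"of principle it is $O(L\epsilon^{2\gamma})$ everywhere. Since $e^{L\Omega}=\epsilon^{-\Omega}$,
\begin{equation}\label{fourier}
\sup_{\omega\in\mathbb R}|\hat h(\omega)|=O(L\epsilon^{2\gamma-\Omega}).
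\end{equation}

Finally, let $\varphi$ be a smooth probability density supported in $[1,2]$. Then
\begin{equation*}
\int\varphi(t)J_t(0)\,dt=h(0)+\int h(x)\kappa(x)\,dx,
\end{equation*}
where $\kappa(x)=\sum_{n\ge1}(-1)^n\varphi(|x|/n)/n$. Only $|x|/2\le n\le|x|$ contribute, so $\kappa$ and $\kappa'$ are bounded. Cut $\kappa$ off smoothly between $|x|=L$ and $|x|=L+1$, which leaves the integral unchanged. The Cauchy--Schwarz inequality and Plancherel's theorem then give $\|\hat\kappa\|_1=O(\|\kappa\|_2+\|\kappa'\|_2)=O(\sqrt L)$. By Parseval's formula and Eqs.~(\ref{alt}) and (\ref{fourier}),
\begin{equation*}
h(0)=O(L^{3/2}\epsilon^{2\gamma-\Omega})=o(\epsilon).
\end{equation*}
But the two members of the pair $1+w_0$ are equal, so $h(0)=2\log(1+\epsilon)$. This contradiction proves the claim.

As an application, we compare equilibrium states of two Hamiltonians. At positive temperature both states are invertible, so $F_\otimes=F_W$, and the thermal formula of Ref.~\cite{WYY} holds for $F_\otimes$ unchanged. At zero temperature the states are $\rho=P/r$ and $\sigma=Q/s$, where $r$ and $s$ are the ground-state degeneracies. With $m_j=\Tr(PQP)^j$, Eq.~(\ref{Fmult}) gives
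\begin{equation}
F_\otimes=\frac{m_1^3}{rs\,m_2}\le\frac{m_{1/2}^2}{rs}=\mathcal F .
\end{equation}
This is H\"older's inequality, and it is an equality when the nonzero eigenvalues of $PQP$ coincide. So $F_\otimes$ reproduces Uhlmann's fidelity whenever one ground state is unique or the two projectors commute. If a perturbation lifts part of a degeneracy, so that $P\le Q$, both equal $r/s$, whereas $F_W=\sqrt{r/s}$.

In conclusion, the normalization factor in the fidelity of Wang, Yu and Yi can be removed while keeping multiplicativity, the orthogonality property and a finite formula. Concavity and monotonicity can also be obtained with a finite formula, but only by giving up multiplicativity, because either of them together with multiplicativity characterizes Uhlmann's fidelity. The price of our two formulas is their sensitivity to the ranks of the states. We have shown that some singularity is unavoidable. We leave open whether the use of roots allows an elementary fidelity of either kind to be continuous.

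\end{document}
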